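# A $q$-analogue of the transposition formula for multiplicity free spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $U$ be a multiplicity free space for a connected reductive complex group. Its invariant differential operators form an algebra isomorphic to $\mathcal P^W$, the polynomials on a vector space $V$ which are invariant under a finite reflection group $W$. The simple summands of $\mathbb C[U]$ are indexed by a monoid $\Lambda_+\subseteq V$, and the summand $\lambda$ has degree $\ell(\lambda)$. The Capelli operators correspond to the polynomials $p_\lambda\in\mathcal P^W$ of degree $\ell(\lambda)$ with
$$p_\lambda(\rho+\mu)=\delta_{\lambda\mu}\qquad(\mu\in\Lambda_+,\ \ell(\mu)\le\ell(\lambda)).$$
Knop [Kn2] axiomatized this situation and let the shift $\rho$ depend on free parameters $k_\omega$. The main theorem of [Kn4] is the *transposition formula*
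$$\frac{p_\lambda(-z)}{p_\lambda(-\rho)}=\sum_\mu(-1)^{\ell(\mu)}p_\mu(\rho+\lambda)\frac{p_\mu(z)}{p_\mu(-\rho)}.\tag{1.1}$$
We show that, for every structure satisfying Knop's axioms, (1.1) is the limit $q\to1$ of an identity with one more parameter. No classification is used.

The first task is to find the deformed polynomials. Put $x^\gamma=q^{\gamma(z)}$ and $t_\omega=q^{k_\omega}$. We replace $\mathcal P^W$ by the ring $\mathcal R$ of $W$-invariant Laurent polynomials whose exponents are non-negative on $W\Lambda_+$. The monomial $x^\gamma$ is given the degree $\gamma(\xi)$, where $\xi$ is the explicit vector (3.5). We prove (Theorem 5.3) that there is a unique $P_\lambda\in\mathcal R$ of degree $\ell(\lambda)$ with the same interpolation property as $p_\lambda$. These polynomials have the extra vanishing property, and they diagonalize a commutative algebra of $q$-difference operators (Theorem 6.2).

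Next we obtain the *evaluation formula* $P_\lambda(-\rho)=d_\lambda$, where
$$d_\lambda:=\prod_{\omega\in\Phi^+}\frac{(q^{-\omega(\rho)-k_\omega};q^{-1})_{\omega(\lambda)}}{(q^{\omega(\rho)-k_\omega+1};q)_{\omega(\lambda)}}\ \prod_{\alpha\in\Delta^+}\frac{(q^{\alpha(\rho)+1};q)_{\alpha(\lambda)}}{(q^{-\alpha(\rho)};q^{-1})_{\alpha(\lambda)}}.\tag{1.2}$$
Here $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and $\Delta^+$, $\Phi^+$ are the positive roots and pseudoroots. The normalized polynomials $Q_\lambda:=P_\lambda/d_\lambda$ have the *symmetry* (Theorem 6.3)
$$Q_\lambda(-\rho-\nu)=Q_\nu(-\rho-\lambda).\tag{1.3}$$

Let a bar denote the substitution $q\mapsto q^{-1}$ with $z$ and the $k_\omega$ fixed. Our main result is the *$q$-transposition formula* (Theorem 7.1):
$$\overline{Q}_\lambda(-z)=\sum_\mu g_\mu\,P_\mu(\rho+\lambda)\sum_{\nu\sim\mu}\Theta_{\mu\nu}\,Q_\nu(z).\tag{1.4}$$
The factor $g_\mu$ is $(-1)^{\ell(\mu)}$ times an explicit monomial, and $\sim$ is an explicit equivalence relation with finite classes. The matrix $\Theta$ is determined by top degree components. It has row sums $1$ and tends to the identity as $q\to1$.

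The matrix $\Theta$ has no counterpart in (1.1), and an example of rank three shows that it cannot be omitted. We do not have a closed formula for its entries, but it disappears when (1.4) is averaged over a class (Corollary 7.2). In section 8 we specialize the parameters and recover (1.1) in its full range of validity.

As far as we know, $q$-analogues were previously available only in the classical case, where $W=S_n$ and $\Lambda_+$ consists of partitions. There the $P_\lambda$ are the interpolation Macdonald polynomials of Knop [Kn1] and Sahi [Sa], we have $\Theta=1$, and (1.4) is Okounkov's binomial formula [Ok1]; see also Lassalle [La]. That theory has since been extended to type $BC$ [Ok2] and to elliptic functions [Ra]. Its binomial coefficients are studied in [CS], and its polynomials are realized by quantum Capelli operators in [LSS]. None of these papers treats the other multiplicity free spaces. Even for the semisymmetric polynomials of [Kn3], the deformation appears to be new.

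Several methods are borrowed. The cut-off arguments, the use of an Euler operator, and the passage from Pieri rules to difference operators follow [Kn2]. Proving symmetry by comparing Pieri rules with difference equations is Koornwinder's idea; see [Ma, VI.6]. Reading a binomial formula as a Gauss decomposition is due to Okounkov [Ok1]. Our first order operators have the shape of Macdonald's operators and of minuscule monopole operators [BFN], and the function $N$ of section 3 has the shape of the exponent in the monopole formula [CHZ]. We use no results on Coulomb branches, nor do we use (1.1).

## 2. Data and notation

Let $\Gamma$ be a lattice with basis $\Sigma$ and put $V=\operatorname{Hom}(\Gamma,\mathbb C)$. Let $\Sigma^\vee$ be the dual basis of $\Gamma^\vee\subseteq V$, and $\Lambda_+=\mathbb N\Sigma^\vee$. Let $W\subseteq\operatorname{Aut}\Gamma$ be a finite reflection group, $\Delta$ its system of primitive roots, and $\Phi=W\Sigma$. Given $\ell\in\Gamma$, put
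$$\Sigma_1^\vee=\{\eta\in\Sigma^\vee\mid\ell(\eta)=1\},\qquad\Lambda_1=W\Sigma_1^\vee,\qquad\Lambda=\mathbb N\Lambda_1 .$$
We assume the axioms C1–C9 of [Kn2], which hold for all multiplicity free spaces. With $\Delta^+=\Delta\cap\mathbb N\Sigma$ and $\Phi^+=\Phi\cap\mathbb N\Sigma$, they include:

- **(A1)** $\Delta=\Delta^+\cup-\Delta^+$ and $\Phi\subseteq\Phi^+\cup-\Phi^+$.
- **(A2)** $\ell=\sum\Phi^+-\sum\Delta^+$. It is $W$-invariant and positive on $\Sigma^\vee$.
- **(A3)** $\varphi(\eta)\in\{-1,0,1\}$ for $\varphi\in\Delta\cup\Phi$ and $\eta\in\Lambda_1$.

If $\omega\in\Phi\cup-\Phi$ takes the value $1$ on some $\eta\in\Lambda_1$, then $\omega\in\Phi$. To see this, move $\eta$ into $\Sigma^\vee$ and apply (A1). We write $\gamma'\le\gamma$ if $\gamma-\gamma'\in\mathbb N\Sigma$. Thus $w\gamma\le\gamma$ for $w\in W$ and dominant $\gamma\in\Gamma$.

Let $V_0$ be the space of $\rho\in V$ such that $\sigma\mapsto\sigma(\rho)$ extends from $\Sigma$ to a $\pm W$-invariant function $\omega\mapsto k_\omega$ on $\Phi\cup-\Phi$. Such a $\rho$ is *dominant* if $\alpha(\rho)\notin\mathbb Z_{<0}$ for all $\alpha\in\Delta^+$. Put $(T_\tau f)(z)=f(z-\tau)$ and
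$$f_\eta=\prod_{\omega\in\Phi,\ \omega(\eta)=1}(\omega-k_\omega)\Big/\prod_{\alpha\in\Delta,\ \alpha(\eta)=1}\alpha\qquad(\eta\in\Lambda_1).$$
The remaining axioms enter only through the following result.

**2.1. Theorem.** ([Kn2], Theorem 3.6 and Corollary 3.9.) *Let $\rho\in V_0$ be dominant. The polynomials $p_\lambda$ exist and are unique. Those with $\ell(\lambda)\le d$ form a basis of the invariants of degree at most $d$. Moreover,*
$$\Big(\ell-\sum_{\eta\in\Lambda_1}f_\eta T_\eta\Big)p_\lambda=\ell(\rho+\lambda)p_\lambda,$$
*and for $\mu\in\Lambda_+$ we have $p_\lambda(\rho+\mu)=0$ unless $\mu-\lambda\in\Lambda$.*

The case $\lambda=0$ gives $\Lambda_+\subseteq\Lambda$ and $\sum f_\eta=\ell-\ell(\rho)$. In particular $\Lambda_1$ spans $V$, and
$$\sum_\eta f_\eta(1-T_\eta)p_\lambda=\ell(\lambda)p_\lambda.\tag{2.1}$$

Until section 8 we work over $\mathbb K=\mathbb Q(q,t_\omega)$, with one indeterminate $t_\omega$ for each $\pm W$-orbit in $\Phi\cup-\Phi$. For $\gamma=\sum n_\sigma\sigma$, the symbol $q^{\gamma(\rho)}$ means $\prod t_\sigma^{n_\sigma}$. Elements of the group ring $\mathbb K[\Gamma]$ are evaluated at $v\in\pm W\rho+\Gamma^\vee$ by $x^\gamma\mapsto q^{\gamma(v)}$, and $T_\tau x^\gamma=q^{-\gamma(\tau)}x^\gamma$.

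We need three involutions on rational functions. The map $G\mapsto G^-$ inverts $x$. The map $G\mapsto G^*$ inverts $q$ and all $t_\omega$. Their composite is $G\mapsto\overline G$. Thus
$$G^*(z)=\overline G(-z),\qquad \overline G(v)=\overline{G(v)}.$$
Operators are transformed accordingly, so $T_\tau^*=T_{-\tau}$ and $\overline T_\tau=T_\tau$.

Call a subset of a lattice *large* if it contains a translate of a submonoid of full rank. By linear independence of characters, a non-zero Laurent polynomial cannot vanish at $\rho+\mu$ for all $\mu$ in a large set. We refer to this as *density*. It remains true after any specialization in which $q$ is not a root of unity.

## 3. The first order operators

For $\eta\in\Lambda_1$ define
$$F_\eta:=\prod_{\omega\in\Phi,\ \omega(\eta)=1}(1-x^\omega/t_\omega)\Big/\prod_{\alpha\in\Delta,\ \alpha(\eta)=1}(1-x^\alpha).$$
For $\lambda\in\Lambda_+$ we have the cut-off properties
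$$F_\eta(\rho+\lambda)=0\ \text{ if }\lambda-\eta\notin\Lambda_+,\qquad F_\eta(-\rho-\lambda)=0\ \text{ if }\lambda+\eta\notin\Lambda_+.\tag{3.1}$$
Indeed, if $\lambda\mp\eta\notin\Lambda_+$, then some $\sigma\in\Sigma$ has $\sigma(\lambda)=0$ and $\sigma(\eta)=\pm1$. The factor with $\omega=\pm\sigma$ vanishes.

A sum over $\Psi$ will mean the sum over $\Phi\cup-\Phi$ minus the sum over $\Delta$. Likewise $\Psi^+$ stands for $\Phi^+$ minus $\Delta^+$. With $a_+=\max(a,0)$, put
$$N(v):=\sum_{\varphi\in\Psi}\varphi(v)_+=\sum_{\varphi\in\Psi^+}|\varphi(v)|\qquad(v\in\Gamma^\vee).$$
For a Laurent polynomial $G$, let $\deg_vG$ be the maximum of $\gamma(v)$ over its exponents $\gamma$. This extends to rational functions, additively in products.

**3.1. Lemma.** *Let $v\in\Gamma^\vee$ and $\eta,\eta'\in\Lambda_1$.*

*a) $N(v)\ge\ell(v)$, with equality on $W\Lambda_+$. If $v\ne0$ then $N(v)>0$.*

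*b) $\deg_v\overline F_\eta\le0$ if $v\in\Lambda_+$.*

*c) $\deg_{-\eta'}\overline F_\eta\le0$ if $\eta'\ne\eta$, and $\deg_{-\eta}\overline F_\eta=1$.*

*Proof:* a) Since $N$ and $\ell$ are $W$-invariant, we may take $v$ dominant. Then
$$N(v)=\ell(v)+2\sum_{\omega\in\Phi^+}(-\omega(v))_+,$$
which proves the first assertion. As $N$ is even, $N\ge|\ell|$. So $N(v)=0$ forces $\ell(v)=0$ and $v\in\Lambda_+$, whence $v=0$.

b), c) By a) and (A3) we have $\sum_{\varphi\in\Psi,\,\varphi(\eta)=1}1=N(\eta)=1$. Let $s\in\mathbb N$ be at least as large as all $|\varphi(v)|$. Sorting the $\varphi$ by their value on $\eta$ gives
$$N(v)+s-N(v+s\eta)=\sum_{\varphi\in\Psi,\ \varphi(\eta)=1}\big(|\varphi(v)|-\varphi(v)\big)=2\deg_v\overline F_\eta .$$
For $v\in\Lambda_+$ the left side is $\ell(v+s\eta)-N(v+s\eta)\le0$. For $v=-\eta'$ and $s=1$ it is $2-N(\eta-\eta')$. Since degrees are integers, c) follows from a). $\square$

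We rewrite $\overline F_\eta$ in two ways. First,
$$\overline F_\eta=-c_\eta x^{-\varepsilon_\eta}F_\eta,\qquad \varepsilon_\eta:=\sum_{\varphi\in\Psi,\ \varphi(\eta)=1}\varphi,\qquad c_\eta:=\prod_{\omega\in\Phi,\ \omega(\eta)=1}t_\omega .\tag{3.2}$$
Note that $\varepsilon_\eta(\eta)=1$. Secondly, put
$$\theta_\eta:=-\sum_{\varphi\in\Psi^+,\ \varphi(\eta)=-1}\varphi,\qquad b_\eta:=\prod_{\omega\in\Phi^+,\ \omega(\eta)=-1}t_\omega .\tag{3.3}$$
We have
$$\theta_\eta(\eta)=\sum_{\varphi\in\Psi^+,\ \varphi(\eta)=-1}1=\tfrac12\big(N(\eta)-\ell(\eta)\big)=0.$$
Hence the signs cancel when negative roots and pseudoroots are replaced by positive ones, and
$$\overline F_\eta=b_\eta x^{-\theta_\eta}\prod_{\omega\in\Phi^+,\ \omega(\eta)\ne0}\big(1-t_\omega^{\omega(\eta)}x^{-\omega}\big)\Big/\prod_{\alpha\in\Delta^+,\ \alpha(\eta)\ne0}(1-x^{-\alpha}).\tag{3.4}$$
Lemma 3.1b says that $\theta_\eta\in\mathbb N\Sigma$. Thus $\overline F_\eta$ expands as a power series in the $x^{-\sigma}$, $\sigma\in\Sigma$. We define
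$$\Lambda_1^0:=\{\eta\in\Lambda_1\mid\theta_\eta=0\},\qquad\xi:=\sum_{\eta\in\Lambda_1^0}\eta.\tag{3.5}$$

The letter $O$ will denote a $W$-orbit in $\Lambda_1$. It contains exactly one element of $\Sigma_1^\vee$, and $c_\eta=:c_O$ is constant on it. Put
$$\mathcal E_O:=\{\varepsilon_\eta\mid\eta\in O\},\qquad\mathcal E:=\bigcup_O\mathcal E_O,\qquad e_O:=c_O^{-1}\sum_{\varepsilon\in\mathcal E_O}x^\varepsilon .$$
For $\varepsilon\in\mathcal E_O$ let $\beta_\varepsilon:=c_Oq^{-\varepsilon(\rho)}$.

**3.2. Lemma.** *If $G\in\mathbb K[\Gamma]^W$, then $H:=\sum_{\eta\in O}\overline F_\eta T_\eta G$ lies in $\mathbb K[\Gamma]^W$.*

*Proof:* The function $H$ is $W$-invariant and has at most simple poles along the divisors $x^\alpha=1$. These are irreducible because $\alpha$ is primitive. The reflection $s_\alpha$ fixes $x^\alpha=1$ pointwise and multiplies $(1-x^{-\alpha})H$ by $-x^\alpha$. So $(1-x^{-\alpha})H$ vanishes on this divisor. $\square$

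**3.3. Proposition.**

*a) The sets $\mathcal E_O$ are disjoint, and $\varepsilon(\eta)=\delta_{\varepsilon,\varepsilon_\eta}$ for $\varepsilon\in\mathcal E$, $\eta\in\Lambda_1$. In particular, $\mathcal E$ is linearly independent and has sum $\ell$.*

*b) $\sum_{\eta\in O}F_\eta=e_O(\rho)-e_O$.*

*c) The monomials $\beta_\varepsilon$, $\varepsilon\in\mathcal E_O$, are distinct. Up to order they are the $b_\eta$, $\eta\in O\cap\Lambda_1^0$. If $\eta\in\Sigma_1^\vee$ then $\beta_{\varepsilon_\eta}=1$.*

*Proof:* Let $H=\sum_{\eta\in O}\overline F_\eta\in\mathbb K[\Gamma]^W$, and let $\eta'\in\Lambda_1$. Lemma 3.1b and $W$-invariance give $\deg_{\eta'}H\le0$. If $\eta'\notin O$, Lemma 3.1c gives $\deg_{-\eta'}H\le0$. If $\eta'\in O$, then $\deg_{-\eta'}(F_{\eta'}-1)\le-1$, so (3.2) and Lemma 3.1c give
$$\deg_{-\eta'}\big(H+c_Ox^{-\varepsilon_{\eta'}}\big)\le0.$$

Thus every $x^{-\varepsilon}$ with $\varepsilon\in\mathcal E_O$ occurs in $H$ with coefficient $-c_O$. Also, if $x^{-\gamma}$ occurs in $H$, then $\gamma(\eta')=0$ unless $\eta'\in O$ and $\gamma=\varepsilon_{\eta'}$. Since $\Lambda_1$ spans $V$, this proves a) and shows that $H+\overline e_O$ is constant. By (3.1) we have $H(\rho)=0$, which gives b).

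The constant term of $H$ is $\overline e_O(\rho)=\sum_{\varepsilon\in\mathcal E_O}\beta_\varepsilon$. By (3.4) it is also $\sum_{\eta\in O\cap\Lambda_1^0}b_\eta$. So the two lists of monomials agree.

We have $b_\eta=1$ exactly for the element $\eta\in O\cap\Sigma_1^\vee$, and the other $b_\eta$ have positive degree in the $t_\omega$. The $\beta_\varepsilon$ of smallest degree belongs to the dominant element $\varepsilon$ of $\mathcal E_O$. From $\varepsilon\ge\varepsilon_\eta$ we get $\varepsilon(\eta)\ge1$, so $\varepsilon=\varepsilon_\eta$.

Finally, a reflection acts on the linearly independent set $\mathcal E_O$ trivially or by a transposition. Since $W$ acts transitively and conjugates of reflections are reflections, every transposition arises in this way. Hence two distinct elements of $\mathcal E_O$ differ by a non-zero multiple of a root, and the $\beta_\varepsilon$ are distinct. $\square$

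Now put
$$M:=\{\gamma\in\Gamma\mid\gamma(\Lambda_1)\ge0\},\qquad\mathcal R:=\mathbb K[M]^W.$$
Since $\Lambda_+\subseteq\Lambda$, we have $M\subseteq\mathbb N\Sigma$. Let $M_+$ be the set of dominant elements of $M$. It has full rank, because it contains $\gamma+n\ell$ for $\gamma$ dominant and $n\gg0$. The orbit sums $m_\gamma$, $\gamma\in M_+$, form a basis of $\mathcal R$. Define
$$D_O:=\overline e_O+\sum_{\eta\in O}\overline F_\eta T_\eta=\overline e_O(\rho)+\sum_{\eta\in O}\overline F_\eta(T_\eta-1).\tag{3.6}$$

**3.4. Proposition.** *The operator $D_O$ preserves $\mathcal R$, and*
$$D_Om_\gamma\in a_O(\gamma)m_\gamma+\sum_{\gamma'<\gamma}\mathbb Km_{\gamma'},\qquad a_O(\gamma):=\sum_{\eta\in O\cap\Lambda_1^0}b_\eta q^{-\gamma(\eta)}.$$

*Proof:* An invariant Laurent polynomial $G$ lies in $\mathcal R$ if and only if $\deg_{-\eta'}G\le0$ for all $\eta'\in\Lambda_1$. For such $G$, each $\overline F_\eta(T_\eta-1)G$ satisfies the same inequalities by Lemma 3.1c. In the case $\eta'=\eta$ this uses $\deg_{-\eta}(T_\eta-1)G\le-1$. Lemma 3.2 now gives $D_OG\in\mathcal R$. The triangular form follows from (3.4) and $\mathcal E\subseteq\mathbb N\Sigma\setminus\{0\}$. $\square$

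We write $D$, $e$, $a(\gamma)$ for the sums of $D_O$, $e_O$, $a_O(\gamma)$ over all orbits.

## 4. The $q$-Capelli polynomials

The *level* of $a\in\mathbb Z[q^{\pm1},t_\omega^{\pm1}]$ is the value of $-\partial a/\partial q$ at $q=t_\omega=1$. The eigenvalue $a(\gamma)$ has level $\gamma(\xi)$, and
$$\overline e(\rho+\lambda)=\sum_{\varepsilon\in\mathcal E}\beta_\varepsilon q^{-\varepsilon(\lambda)}\tag{4.1}$$
has level $\ell(\lambda)$. Let $\mathcal R^d$ be the sum of the generalized eigenspaces of $D$ whose eigenvalues have level $d$. By Proposition 3.4, $D$ is locally finite and $\mathcal R=\bigoplus_d\mathcal R^d$.

**4.1. Proposition.** *The elements of $\mathcal R^d$ vanish at $\rho+\mu$ for all $\mu\in\Lambda_+$ with $\ell(\mu)<d$. Evaluation at the points $\rho+\mu$ with $\ell(\mu)=d$ maps $\mathcal R^d$ bijectively onto the functions on this set.*

*Proof:* Let $0\ne G\in\mathcal R^d$. By density we can choose $\mu\in\Lambda_+$ with $G(\rho+\mu)\ne0$ and $\ell(\mu)$ minimal. By (3.1),
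$$(\pi(D)G)(\rho+\mu)=\pi\big(\overline e(\rho+\mu)\big)\,G(\rho+\mu)$$
for every polynomial $\pi$. Hence $\overline e(\rho+\mu)$ has level $d$, that is, $\ell(\mu)=d$. This proves the vanishing and the injectivity. It remains to show that $\dim\mathcal R^d\ge n_d$, where $n_d$ is the number of $\lambda\in\Lambda_+$ with $\ell(\lambda)=d$.

Choose $\rho\in V_0$ such that $1$ and the parameters $k_\omega$, one for each orbit, are linearly independent over $\mathbb Q$. Then $\rho$ is dominant. The substitution
$$q=\exp h,\qquad t_\omega=\exp(hk_\omega),\qquad x^\gamma=\exp(h\gamma(z))\tag{4.2}$$
embeds $\mathbb K$ in $\mathbb C((h))$ and $\widehat{\mathcal R}:=\mathbb C((h))\otimes_{\mathbb K}\mathcal R$ in $\mathcal P^W((h))$. Let $\mathcal L=\widehat{\mathcal R}\cap\mathcal P^W[[h]]$.

Reduction modulo $h$ maps $\mathcal L$ onto $\mathcal P^W$. Indeed, $(x^\gamma-1)/h$ reduces to $\gamma$, the monoid $M$ spans the linear forms, and we can average over $W$.

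Since $h^{-1}\overline F_\eta\in f_\eta\cdot(1+h\mathcal P[[h]])$, the operator $E:=h^{-1}(\overline e(\rho)-D)$ preserves $\mathcal L$. It reduces to the operator in (2.1). An eigenvalue $a(\gamma)$ of $D$ gives the eigenvalue
$$h^{-1}\sum_{\eta\in\Lambda_1^0}b_\eta(1-q^{-\gamma(\eta)})=\gamma(\xi)+O(h)$$
of $E$.

Choose a finite dimensional $E$-stable subspace $X\subseteq\widehat{\mathcal R}$ containing lifts of all $p_\lambda$ with $\ell(\lambda)=d$. Taking coefficients of finitely many monomials in $z$ embeds $X\cap\mathcal L$ in some $\mathbb C[[h]]^n$. So $X\cap\mathcal L$ is a lattice in $X$. By (2.1), the reduction of the characteristic polynomial of $E|_X$ has the root $d$ with multiplicity at least $n_d$. Hence at least $n_d$ eigenvalues of $D|_X$ have level $d$. $\square$

**Definition:** $P_\lambda$ is the element of $\mathcal R^{\ell(\lambda)}$ with $P_\lambda(\rho+\mu)=\delta_{\lambda\mu}$ for $\mu\in\Lambda_+$, $\ell(\mu)\le\ell(\lambda)$.

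The $P_\lambda$ form a basis of $\mathcal R$, and $P_0=1$. Comparing values at the points with $\ell(\mu)=\ell(\lambda)$ gives
$$DP_\lambda=\overline e(\rho+\lambda)P_\lambda.\tag{4.3}$$

We encode the values of the $P_\lambda$ in a formal difference operator. Consider sums $X=\sum_\tau X_\tau T_\tau$, where $\tau$ ranges over finitely many translates of $\Lambda$ in $\Gamma^\vee$ and the $X_\tau$ are rational functions regular on $\pm W\rho+\Gamma^\vee$. They form an algebra on which $W$ acts.

Call $X$ *admissible* if $X_\tau(\rho+\lambda)=0$ whenever $\lambda\in\Lambda_+$ and $\lambda-\tau\notin\Lambda_+$. The admissible operators form a subalgebra. It acts on functions on $\rho+\Lambda_+$ through the row-finite matrices
$$[X]_{\lambda\mu}:=X_{\lambda-\mu}(\rho+\lambda)\qquad(\lambda,\mu\in\Lambda_+).$$
By density, $X_\tau=0$ as soon as $[X]_{\mu+\tau,\mu}=0$ for a large set of $\mu$.

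There is a unique $S=\sum_{\tau\in\Lambda}S_\tau T_\tau$ with $S_0=1$ and $DS=S\,\overline e$. Indeed, this equation is the recursion
$$\big(\overline e(z-\tau)-\overline e(z)\big)S_\tau(z)=\sum_\eta\overline F_\eta(z)S_{\tau-\eta}(z-\eta).\tag{4.4}$$
For $\tau\ne0$, the first factor has level $-\ell(\tau)\ne0$ at every point of $\pm W\rho+\Gamma^\vee$, so it does not vanish there. By uniqueness, $S$ is $W$-invariant. By (3.1) and induction it is admissible, and so is $S^{-1}=\sum_n(1-S)^n$. From (3.2) we get
$$S_\eta=F_\eta/(1-q)\qquad(\eta\in\Lambda_1).\tag{4.5}$$

**4.2. Lemma.** *The matrix $\mathbf S:=[S]$ has entries $\mathbf S_{\lambda\mu}=P_\mu(\rho+\lambda)$. If $X$ is a finite admissible operator preserving $\mathcal R$, then*
$$XP_\mu=\sum_\lambda[S^{-1}XS]_{\lambda\mu}P_\lambda .$$

*Proof:* The $\mu$-th column of $\mathbf S$ and the restriction of $P_\mu$ are eigenvectors of $[D]$ with eigenvalue $\overline e(\rho+\mu)$. They agree for $\ell(\lambda)\le\ell(\mu)$. The eigenvalue equation determines their other entries, because $\overline e(\rho+\lambda)\ne\overline e(\rho+\mu)$ for $\ell(\lambda)>\ell(\mu)$. The second assertion is a change of basis. $\square$

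## 5. The degree

Let $\mathcal R_{\le d}:=\bigoplus_{i\le d}\mathcal R^i$. This filtration is defined spectrally. We now show that it is multiplicative and independent of the parameters. The main step is the following lemma.

**5.1. Lemma.** *$D_O^*P_\mu$ is a linear combination of those $P_\lambda$ with $\varepsilon(\lambda)\le\varepsilon(\mu)$ for all $\varepsilon\in\mathcal E$. In particular, $D_O^*$ preserves $\mathcal R_{\le d}$.*

*Proof:* For $\gamma\in M_+$ and $\lambda\in\Lambda_+$ put
$$\|\gamma\|=\max_{\eta\in\Sigma_1^\vee}\gamma(\eta),\qquad\|\lambda\|=\max_{\eta\in\Sigma_1^\vee}\varepsilon_\eta(\lambda).$$
Suppose $a(\gamma)=\overline e(\rho+\lambda)$. Setting all $t_\omega=0$ and using Proposition 3.3c, we obtain
$$\sum_{\eta\in\Sigma_1^\vee}q^{-\gamma(\eta)}=\sum_{\eta\in\Sigma_1^\vee}q^{-\varepsilon_\eta(\lambda)}.$$
Hence $\|\gamma\|=\|\lambda\|$.

By Proposition 3.4, the span of the $m_\gamma$ with $\|\gamma\|\le n$ is stable under $D$ and $D_O^*$. Compare the eigenvalues of $D$ on this span and on the quotient with (4.3). It follows that this is also the span of the $P_\lambda$ with $\|\lambda\|\le n$.

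The operator $D_O^*=e_O^-+\sum_{\eta\in O}F_\eta^-T_{-\eta}$ is admissible by the second half of (3.1). So Lemma 4.2 applies to $Y:=S^{-1}D_O^*S$ and gives
$$[Y]_{\lambda\mu}=0\quad\text{if }\|\lambda\|>\|\mu\|.$$

We claim that $Y_\tau=0$ whenever $\varepsilon(\tau)>0$ for some $\varepsilon\in\mathcal E$. Since $Y$ is $W$-invariant, we may assume $\varepsilon=\varepsilon_\eta$ with $\eta\in\Sigma_1^\vee$. The submonoid $C=\{\mu\in\Lambda_+\mid\|\mu\|=\varepsilon(\mu)\}$ contains $\nu+n\eta$ for each $\nu\in\Lambda_+$ and $n\gg0$. Therefore the $\mu\in C$ with $\mu+\tau\in\Lambda_+$ form a large set. All of them satisfy $\|\mu+\tau\|>\|\mu\|$, so $Y_\tau=0$ by density.

The claim proves the first assertion. The second follows from $\sum\mathcal E=\ell$. $\square$

**5.2. Proposition.** *The vector $\xi$ lies in $\Lambda_+$.*

*Proof:* Suppose $\sigma(\xi)<0$ for some $\sigma\in\Sigma$. Then $\sigma\notin\mathcal E$ by Proposition 3.3a.

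Also $\sigma\notin\Delta$. Otherwise $s_\sigma$, which changes only the $\sigma$-coordinate, would permute both $\Phi^+\setminus\{\sigma\}$ and $\Delta^+\setminus\{\sigma\}$. As $\sigma$ cancels in $\Psi^+$, it would preserve $\Lambda_1^0$, giving $\sigma(\xi)=0$.

Define elements of the group ring $\mathbb K[\Gamma^\vee]$ by
$$A_{\pm1}=\sum_{\eta\in\Lambda_1^0,\ \sigma(\eta)=\pm1}b_\eta y^\eta,\qquad A_0=\sum_{\eta\in\Lambda_1,\ \theta_\eta=\sigma}b_\eta y^\eta .$$
Give $y^\tau$ the degree $\sigma(\tau)$. Since $\theta_\eta(\eta)=0$, each $A_j$ is homogeneous of degree $j$. With $t=t_\sigma$ put
$$\kappa=A_0-tA_1-t^{-1}A_{-1},\qquad\delta=(1-q)A_1+(1-q^{-1})A_{-1}.$$

Let $\gamma$ and $\gamma-\sigma$ both lie in $M_+$, and substitute $y^\tau=q^{-\gamma(\tau)}$. Let $X$ be the span of the $m_{\gamma'}$ with $\gamma'\le\gamma$. Let $X'$ be the span of those among them with $\gamma'\ne\gamma,\gamma-\sigma$. Both spaces are stable under $D$ and $D^*$. Reading off the coefficient of $x^{-\sigma}$ in (3.4), we find
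$$Dm_\gamma\equiv a(\gamma)m_\gamma+\kappa\,m_{\gamma-\sigma}\pmod{X'},\qquad a(\gamma)-a(\gamma-\sigma)=\delta .$$

Put $d=\gamma(\xi)$. The eigenvalue $a(\gamma-\sigma)$ has level greater than $d$. Hence the image of $X\cap\mathcal R_{\le d}$ in $X/X'$ is the line spanned by $m_\gamma+(\kappa/\delta)m_{\gamma-\sigma}$. By Lemma 5.1 this line is $D^*$-stable. The only $D^*$-stable lines are spanned by $m_{\gamma-\sigma}$ and by $m_\gamma+(\overline\kappa/\overline\delta)m_{\gamma-\sigma}$. Therefore
$$\kappa\overline\delta=\overline\kappa\delta .$$

The permitted $\gamma$ form a large set. So this identity holds in $\mathbb K[\Gamma^\vee]$, with the bar also inverting $y$. Its component of degree zero is
$$\big(t(1-q^{-1})-t^{-1}(1-q)\big)\big(A_1\overline A_1-A_{-1}\overline A_{-1}\big)=0.$$
Thus the second factor vanishes. Setting $y$ and all $t_\omega$ equal to $1$ shows that $A_1$ and $A_{-1}$ have equally many terms. This says $\sigma(\xi)=0$, a contradiction. $\square$

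From now on $\deg G:=\deg_\xi G$.

**5.3. Theorem.**

*a) $\mathcal R_{\le d}=\{G\in\mathcal R\mid\deg G\le d\}$.*

*b) $P_\lambda$ is the unique element of $\mathcal R$ of degree at most $\ell(\lambda)$ with $P_\lambda(\rho+\mu)=\delta_{\lambda\mu}$ for all $\mu\in\Lambda_+$ with $\ell(\mu)\le\ell(\lambda)$.*

*c) For $\mu\in\Lambda_+$ we have $P_\lambda(\rho+\mu)=0$ unless $\mu-\lambda\in\Lambda$.*

*d) $D_OP_\lambda=\overline e_O(\rho+\lambda)P_\lambda$ for every orbit $O$.*

*Proof:* Since $\xi\in\Lambda_+$, the right side of a) is spanned by the $m_\gamma$ with $\gamma(\xi)\le d$, and it is stable under all $D_O$. The eigenvalues of $D$ on it have level at most $d$, while those on the quotient have larger level. This proves a). Part b) follows from a) and Proposition 4.1, and c) from Lemma 4.2. The two sides of d) have degree at most $\ell(\lambda)$, and by (3.1) they agree at the points in b). $\square$

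## 6. Difference operators and the evaluation formula

Define
$$g_\mu:=(-1)^{\ell(\mu)}\prod_{\varepsilon\in\mathcal E}q^{\binom{\varepsilon(\mu)}2}\beta_\varepsilon^{-\varepsilon(\mu)}.\tag{6.1}$$
Let $\mathbf g$ and $\mathbf d$ be the diagonal matrices with entries $g_\mu$ and $d_\mu$; see (1.2). If $\eta\in\Lambda_1$ and both $\mu$ and $\lambda=\mu+\eta$ lie in $\Lambda_+$, then
$$\frac{g_\lambda}{g_\mu}=-c_\eta^{-1}q^{\varepsilon_\eta(\rho+\mu)},\qquad d_\lambda F_\eta(\rho+\lambda)=d_\mu F_\eta(-\rho-\mu).\tag{6.2}$$
The first identity follows from Proposition 3.3a. The second is checked factor by factor. Let $\omega\in\Phi^+$ and $n=\omega(\rho+\mu)$. Then $\omega$ contributes to both $d_\lambda/d_\mu$ and $F_\eta(-\rho-\mu)/F_\eta(\rho+\lambda)$ the factor
$$\frac{1-q^{-n-k_\omega}}{1-q^{n+1-k_\omega}},\qquad 1,\qquad\text{or}\qquad\frac{1-q^{n-k_\omega}}{1-q^{1-n-k_\omega}},$$
according as $\omega(\eta)$ is $1$, $0$, or $-1$. A positive root contributes the reciprocal, with $k_\omega$ replaced by $0$.

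Let $G\in\mathcal R$, viewed as a multiplication operator. By Theorem 5.3a, $GP_\mu\in\mathcal R_{\le\ell(\mu)+\deg G}$. Lemma 4.2 and density give
$$(S^{-1}GS)_\tau=0\quad\text{if }\ell(\tau)>\deg G.\tag{6.3}$$

By (3.2) and Proposition 3.3,
$$(D-\overline e(\rho))e=(1-q^{-1})\sum_\eta F_\eta=(q^{-1}-1)(e-e(\rho)).$$
So $e-e(\rho)\in\mathcal R^1$, and both $e$ and $e^*$ have degree one. Now (6.3) and (4.5) give the Pieri rules
$$\begin{aligned}S^{-1}eS&=e-q^{-1}\sum_\eta c_\eta^{-1}x^{\varepsilon_\eta}F_\eta T_\eta,\\ S^{-1}e^*S&=e^*-q^{-1}\sum_\eta c_\eta x^{\varepsilon_\eta}F_\eta T_\eta.\end{aligned}\tag{6.4}$$

Call a matrix *unitriangular* if its $(\lambda,\mu)$-entry is $\delta_{\lambda\mu}$ whenever $\ell(\lambda)\le\ell(\mu)$. A unitriangular matrix commuting with $[e]$ or with $[e^*]$ is the identity. Indeed, the $\lambda$-th entry of either diagonal matrix has level $-\ell(\lambda)$.

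**6.1. Theorem.** *We have $\mathbf S^{-1}=\mathbf g\overline{\mathbf S}\mathbf g^{-1}$. Hence every $G\in\mathcal R$ has the expansion*
$$G=\sum_\lambda\Big(\sum_\mu\frac{g_\lambda}{g_\mu}\,\overline{P_\mu(\rho+\lambda)}\,G(\rho+\mu)\Big)P_\lambda .$$

*Proof:* By (6.2) and (6.4),
$$\mathbf S^{-1}[e]\mathbf S=\mathbf g[\overline D]\mathbf g^{-1}=\mathbf g\overline{\mathbf S}[e]\overline{\mathbf S}^{-1}\mathbf g^{-1}.$$
Thus the unitriangular matrix $\mathbf S\mathbf g\overline{\mathbf S}\mathbf g^{-1}$ commutes with $[e]$. $\square$

**6.2. Theorem.** *For $G\in\mathcal R$, the operator $D_G:=S\,\overline G\,S^{-1}$ is a finite sum, involving only the $T_\tau$ with $\tau\in\Lambda$ and $\ell(\tau)\le\deg G$. The $D_G$ commute, and*
$$D_GP_\lambda=\overline G(\rho+\lambda)P_\lambda .$$

*Proof:* Commutativity is clear. Theorem 6.1 gives $\overline{[D_G]}=\mathbf g^{-1}[S^{-1}GS]\mathbf g$, so the bound on $\tau$ follows from (6.3) and density. The eigenvalue equation holds on $\rho+\Lambda_+$ by Lemma 4.2. Both sides are now known to be rational functions, so it holds identically. $\square$

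**6.3. Theorem.** *For all $\lambda,\nu\in\Lambda_+$ we have $P_\lambda(-\rho)=d_\lambda$ and*
$$Q_\lambda(-\rho-\nu)=Q_\nu(-\rho-\lambda).$$

*Proof:* Consider the formal operators $X$ supported on $\Lambda$ such that $X_\tau(-\rho-\mu)=0$ whenever $\mu\in\Lambda_+$ and $\mu+\tau\notin\Lambda_+$. They form an algebra. By (3.1) and (4.4) it contains $D$ and $S^{\pm1}$, and hence all $D_G$. The assignment
$$[X]'_{\lambda\mu}:=X_{\lambda-\mu}(-\rho-\mu)$$
is an antihomomorphism on it. For a function $G$ we have $[\overline G]'=[G^*]$.

By (3.2), (6.2) and (6.4),
$$[D]'=\mathbf d\,\mathbf S^{-1}[e^*]\mathbf S\,\mathbf d^{-1}.$$
On the other hand, $D=S\,\overline e\,S^{-1}$ gives $[D]'=([S]')^{-1}[e^*][S]'$. So the unitriangular matrix $[S]'\mathbf d\mathbf S^{-1}\mathbf d^{-1}$ commutes with $[e^*]$, and $[S]'=\mathbf d\mathbf S\mathbf d^{-1}$. Consequently
$$[D_{G^*}]'=\mathbf d\,[S^{-1}GS]\,\mathbf d^{-1}\qquad(G\in\mathcal R).$$

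Take $G=Q_\nu$. Since $Q_\nu P_0=P_\nu/d_\nu$, the $(\lambda,0)$-entry of the right side is $\delta_{\lambda\nu}$. This means that $(D_{G^*}H)(-\rho)=H(-\rho-\nu)$ for all $H\in\mathcal R$. For $H=P_\lambda$, Theorem 6.2 yields
$$Q_\nu(-\rho-\lambda)\,P_\lambda(-\rho)=P_\lambda(-\rho-\nu).$$
The case $\lambda=0$ gives $Q_\nu(-\rho)=1$, which is the evaluation formula. Division by $d_\lambda$ then gives the symmetry. $\square$

## 7. The transposition formula

For $\mu,\nu\in\Lambda_+$ write $\mu\sim\nu$ if $\varepsilon(\mu)=\varepsilon(\nu)$ for all $\varepsilon\in\mathcal E$. Both $\ell(\mu)$ and $g_\mu$ are constant on classes. The involution $*$ preserves the degree. So there are unique $\Theta_{\mu\nu}\in\mathbb K$, zero for $\ell(\mu)\ne\ell(\nu)$, with
$$Q_\mu^*\equiv g_\mu\sum_\nu\Theta_{\mu\nu}Q_\nu\pmod{\mathcal R_{\le\ell(\mu)-1}}.\tag{7.1}$$

**7.1. Theorem.** *We have $\Theta_{\mu\nu}=0$ unless $\mu\sim\nu$, and for every $\lambda\in\Lambda_+$*
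$$\overline Q_\lambda(-z)=\sum_\mu g_\mu\,P_\mu(\rho+\lambda)\sum_{\nu\sim\mu}\Theta_{\mu\nu}Q_\nu(z).\tag{7.2}$$
*Moreover,*
$$\sum_\nu\Theta_{\mu\nu}=1,\qquad d_\mu\Theta_{\mu\nu}=d_\nu\Theta_{\nu\mu},\qquad\overline\Theta=\Theta^{-1},\qquad\Theta\mathbf S=\mathbf S\Theta.\tag{7.3}$$

*Proof:* For a class $C$ on which $\ell=d$, let $H_C\subseteq\mathcal R_{\le d}/\mathcal R_{\le d-1}$ be spanned by the $P_\mu$, $\mu\in C$. The operator $D_O$ acts on $H_C$ by the scalar $\sum_{\varepsilon\in\mathcal E_O}\beta_\varepsilon q^{-\varepsilon(\mu)}$. By Proposition 3.3c, these scalars together determine $C$. Thus the $H_C$ are the joint eigenspaces of the $D_O$, and the $H_C^*$ are those of the $D_O^*$.

By Lemma 5.1, $D_O^*$ preserves $H_C$. Let $v\in H_C$ be an eigenvector of $D_O^*$, and let $\gamma$ be maximal such that $m_\gamma$ occurs in $v$. By Proposition 3.4, the eigenvalues of $D_O$ and $D_O^*$ on $v$ are $a_O(\gamma)$ and $\overline{a_O(\gamma)}$. Since $D_O^*$ is diagonalizable, it acts on all of $H_C$ by the conjugate of the scalar by which $D_O$ acts. Hence $H_C^*=H_C$, which is the first assertion.

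Write $Q_\lambda^*=\sum_\mu\mathbf A_{\lambda\mu}P_\mu$. The matrices $\mathbf A$ and $\mathbf S$ are block triangular with respect to $\ell$, so we may truncate them to any range $\ell\le n$. We have
$$(\mathbf A\mathbf S^{\mathsf T})_{\lambda\nu}=Q_\lambda^*(\rho+\nu)=\overline{Q_\lambda(-\rho-\nu)},$$
which is symmetric by Theorem 6.3. Therefore $\mathbf S^{-1}\mathbf A$ is symmetric. Being block triangular, it is block diagonal. Its diagonal blocks are those of $\mathbf A$, so by (7.1)
$$(\mathbf S^{-1}\mathbf A)_{\mu\nu}=g_\mu\Theta_{\mu\nu}/d_\nu .$$
This proves (7.2) and the second identity in (7.3).

Let $r_\mu=\sum_\nu\Theta_{\mu\nu}$. Evaluating (7.2) at $z=-\rho$ gives $\delta_{\lambda0}=\sum_\mu\mathbf S_{\lambda\mu}g_\mu r_\mu$. By Theorem 6.1, $g_\mu r_\mu=(\mathbf S^{-1})_{\mu0}=g_\mu$. So $r_\mu=1$.

Applying $*$ twice in (7.1) gives $\overline\Theta\Theta=1$. Applying it twice in (7.2) gives
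$$\overline{\mathbf S}\mathbf g^{-1}\Theta^{-1}\mathbf S\mathbf g\Theta=1.$$
Here $\overline{\mathbf S}\mathbf g^{-1}=\mathbf g^{-1}\mathbf S^{-1}$, and $\mathbf g$ commutes with $\Theta$. Hence $\mathbf S\Theta=\Theta\mathbf S$. $\square$

**7.2. Corollary.** *For every class $C$,*
$$\sum_{\lambda\in C}d_\lambda\overline Q_\lambda(-z)=\sum_{\lambda\in C}d_\lambda\sum_\mu g_\mu P_\mu(\rho+\lambda)Q_\mu(z).$$

*Proof:* By (7.3), the transition matrix in (7.2) equals $\Theta\mathbf S\mathbf g$, and $\sum_{\lambda\in C}d_\lambda\Theta_{\lambda\nu}=d_\nu$ for $\nu\in C$. $\square$

## 8. Specialization and the limit $q\to1$

As in [Kn4], call $\rho\in V_0$ *strongly dominant* if, for all $\alpha\in\Delta^+$ and $\omega\in\Phi^+$,
$$\alpha(\rho)\notin\mathbb Z_{\le0},\qquad\omega(\rho)-k_\omega\notin\mathbb Z_{<0},\qquad\omega(\rho)+k_\omega\notin\mathbb Z_{\le0}.$$
This is the hypothesis under which (1.1) is proved there. It holds for the vectors attached to multiplicity free spaces.

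**8.1. Theorem.** *Let $\rho$ be strongly dominant. Substitute $q=\exp h$ and $t_\omega=\exp(hk_\omega)$, where either $h$ is a formal variable, or $h\ne0$ and $\rho$ are real.*

*a) All $P_\lambda$, $Q_\lambda$, $Q_\lambda^*$ and $\Theta_{\mu\nu}$ are regular at this specialization. Theorems 5.3, 6.3 and 7.1 remain valid, with $\mathcal R_{\le d}$ read as the span of the $P_\lambda$ with $\ell(\lambda)\le d$.*

*b) For formal $h$ we have $P_\lambda=p_\lambda+O(h)$ and $\Theta=1+O(h)$. The constant term of (7.2) is (1.1).*

*Proof:* a) The entries of $[D]$ are regular. If $\lambda-\mu\in\Lambda\setminus\{0\}$, then
$$\overline e(\rho+\mu)-\overline e(\rho+\lambda)=\sum_\varepsilon\beta_\varepsilon q^{-\varepsilon(\lambda)}\big(q^{\varepsilon(\lambda-\mu)}-1\big)$$
stays non-zero. In the formal case it is $h\,\ell(\lambda-\mu)+O(h^2)$. In the real case it has a non-zero term, and all such terms have the same sign. By (4.4), the entries of $\mathbf S^{\pm1}$ are regular.

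For $\gamma(\xi)\le d$ write $m_\gamma=\sum_{\ell(\lambda)\le d}y_{\gamma\lambda}P_\lambda$. The matrix $y$ is square. Its entries are regular, since they arise by applying $\mathbf S^{-1}$ to the values of $m_\gamma$. Moreover,
$$m_\gamma(\rho+\nu)=\sum_\lambda y_{\gamma\lambda}\mathbf S_{\nu\lambda}\qquad\text{for all }\nu\in\Lambda_+.$$
If $y$ became singular, a non-zero combination of the $m_\gamma$ would vanish on $\rho+\Lambda_+$, contradicting density. So the $P_\lambda$ are regular and remain a basis in each degree.

By strong dominance, every factor in (1.2) stays non-zero, so $Q_\lambda$ is regular. Replacing $h$ by $-h$ gives the same for $Q_\lambda^*$, and hence for $\Theta$. The identities now specialize.

b) Under (4.2), write $P_\lambda=h^n(p+O(h))$ with $0\ne p\in\mathcal P^W$. By (4.3), $p$ is an eigenvector of the operator in (2.1) with eigenvalue $\ell(\lambda)$. Hence
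$$p=\sum_{\ell(\mu)=\ell(\lambda)}p(\rho+\mu)\,p_\mu .$$
The interpolation conditions for $P_\lambda$ force $n=0$ and $p=p_\lambda$.

The numerator and denominator of (1.2) have equally many factors, each of order one in $h$. So $d_\lambda$ is a unit in $\mathbb C[[h]]$. Thus $Q_\lambda(z)$ and $Q_\lambda^*(z)$ have constant terms $p_\lambda(z)/p_\lambda(-\rho)$ and $p_\lambda(-z)/p_\lambda(-\rho)$.

The entries of $\mathbf S^{\pm1}$ and the values of $Q_\lambda^*$ lie in $\mathbb C[[h]]$, and therefore so do the $\Theta_{\mu\nu}$. We have $g_\mu=(-1)^{\ell(\mu)}+O(h)$, and $p_\mu(-z)-(-1)^{\ell(\mu)}p_\mu(z)$ has degree less than $\ell(\mu)$. So (7.1) gives $\Theta=1+O(h)$. $\square$

## 9. Examples

In both examples $V=\mathbb C^n$, the monoid $\Lambda_+$ consists of partitions, and $\rho_i=(n-i)r+s$. We write $x_i=q^{z_i}$, $t=q^r$ and $u=q^s$.

*The classical case.* Here $W=S_n$, and after cancellation $\Psi^+=\{z_1,\dots,z_n\}$. Thus $\xi=(1,\dots,1)$, and $\mathcal R$ is the ring of symmetric polynomials with its usual degree. The $P_\lambda$ are the interpolation Macdonald polynomials. We have $\mathcal E=\{z_1,\dots,z_n\}$ and $\beta_{z_i}=t^{i-1}$, so
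$$g_\mu=(-1)^{|\mu|}\,q^{\sum_i\binom{\mu_i}2}\,t^{-\sum_i(i-1)\mu_i}.$$
Every class has one element, and hence $\Theta=1$. After inverting the parameters, (7.2) is formula (1.10) of [Ok1] with $a=t^{1-n}u^{-2}$.

*The semiclassical case of rank three.* Here $W$ interchanges $z_1$ and $z_3$, and $\ell=z_1+z_3$. One finds
$$\Lambda_1^0=\{(1,0,0),(1,1,0)\},\qquad\xi=(2,1,0),\qquad\mathcal E=\{z_2,\ z_1-z_2+z_3\}.$$
The ring $\mathcal R$ is generated by $x_2$, $x_1x_3/x_2$ and $x_1+x_3$, of degrees $1$, $1$ and $2$. So neither the ring nor its degree is the naive one.

The first class with more than one element is $\{111,210\}$. Checking the seven interpolation conditions gives
$$P_{111}=\frac{(1-x_1/u)(1-x_3/u)}{(1-q)(1-qt^2)},$$
$$P_{210}=\frac{x_1+x_3-tx_2-tx_1x_3/x_2-u(1-t^2)\big(1-(1-q)P_{111}\big)}{t^2u(1-q)^2}.$$
Modulo lower degrees, $P_{111}$ is a multiple of $x_1x_3-u(x_1+x_3)$, while $P_{111}^*$ is a multiple of $x_1x_3-u^{-1}(x_1+x_3)$. These are not proportional, so no choice of scalars $g_\mu$ makes (7.2) true with $\Theta=1$. Comparing top components gives
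$$\Theta_{111,210}=1-\Theta_{111,111}=-\frac{(1-t^2)(1-qt^2u^2)}{t^2u^2(1-qt^2)},$$
which tends to $0$ as $q\to1$, in agreement with Theorem 8.1.
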